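\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\title{A Common-Neighbour Proof of the Spectral Stability\\
of the Graph Laplacian on Noisy Point Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each of $n$ samples from a manifold be moved, in an arbitrary way, by at
most $\delta$. Ageev and Aizenbud proved that, with high probability, the
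first eigenvalues of the unnormalized graph Laplacian with bandwidth $\eps$
then change by $O(\delta/\eps)$, and its spectral projectors by
$O(\sqrt{\delta/\eps})$. Their proof depends on a Lipschitz estimate for graph
eigenvectors. We give a short proof that needs no regularity of eigenvectors.
It compares the change in the weight matrix with the square of that matrix, and
the only probability in it is the Chernoff bound for the number of samples in a
ball. The eigenvalue bound follows without reference to a continuum limit, for
bandwidths down to order $(\log n/n)^{1/m}$ on an $m$-dimensional manifold. The
same comparison improves the bound for the projectors to $O(\delta/\eps)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Spectral clustering \cite{von_luxburg}, Laplacian eigenmaps
\cite{belkin_niyogi} and diffusion maps \cite{coifman_lafon} join the points of
a data set that lie within about a bandwidth $\eps$ of each other, and then use
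the bottom of the spectrum of a Laplacian on this graph. For independent
samples from a manifold, and $\eps$ not too small, Calder and Garc\'ia Trillos
\cite{calder_gt} show that the first eigenvalues and eigenvectors of the
unnormalized graph Laplacian are within $O(\eps)$ of those of a multiple of a
weighted Laplace--Beltrami operator.

Observed data usually lie only near the manifold. Ageev and Aizenbud \cite{aa}
allow every sample to be displaced by at most $\delta$, with no other
assumption on the displacements. Their main theorem says that each fixed
eigenvalue then moves by $O(\delta/\eps)$. They also bound the change in the
span of the first eigenvectors by $O(\sqrt{\delta/\eps})$, and leave open
whether the square root is needed. Both proofs use the Lipschitz regularity of
graph eigenvectors, a theorem of Calder, Garc\'ia Trillos and Lewicka
\cite{calder_lip}.

We prove these results by counting common neighbours, adapting an idea of
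Burago, Ivanov and Kurylev \cite{burago}. The count gives one inequality
between the clean and noisy Laplacians, valid for all vectors. The eigenvalue
theorem follows from it by the min-max principle, and a few lines of linear
algebra give the projector theorem without the square root.

\subsection{Setting and main results}

Let $L$ be the graph Laplacian of $n$ independent samples from an
$m$-dimensional manifold, and $\widetilde L$ that of the displaced samples
(Section~\ref{sec:setup}). Suppose that $\eps$ and $\delta/\eps$ are small and
that $n\eps^m$ is at least a large multiple of $\log n$. We show that, with
high probability,
\begin{equation}\label{eq:intro}
  \Bigl(1-K\frac\delta\eps\Bigr)L\;\preceq\;\widetilde L\;\preceq\;
  \Bigl(1+K\frac\delta\eps\Bigr)L
\end{equation}
as quadratic forms, where $K$ depends only on the manifold, the sampling
density and the kernel. Every eigenvalue therefore has relative error
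$O(\delta/\eps)$, and every fixed eigenvalue has absolute error
$O(\delta/\eps)$ (Theorem~\ref{thm:main}). At the bandwidth used in \cite{aa},
the spectral projectors change by $O(\delta/\eps)$ (Theorem~\ref{thm:proj}),
and the noisy eigenvalues and eigenvectors approach their continuum limits at
rate $O(\eps+\delta/\eps)$ (Corollary~\ref{cor:cont} and
Theorem~\ref{thm:vec}). These four results imply the four results with the same
numbers in \cite{aa}.

\subsection{Idea of the proofs}

Let $W$ be the clean weight matrix. Because the kernel is Lipschitz, the noise
changes each weight by $O(\delta/\eps)$. This change can be much larger than
the weight itself, which may be zero, so we compare it with the entry of $W^2$
instead. A weight can change only if its two endpoints are at distance at most
$\eps+2\delta$. All the samples near the midpoint of such a pair are joined to
both endpoints with weights bounded below, so the entry of $W^2$ is at least of
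order $n\eps^m$. On the other hand, a path of two edges satisfies
$(u_i-u_j)^2\le2(u_i-u_k)^2+2(u_k-u_j)^2$. Hence the energy with weights $W^2$
exceeds the energy with weights $W$ by at most a factor of the order of the
largest degree, which is $O(n\eps^m)$. The two factors $n\eps^m$ cancel, and
this is \eqref{eq:intro}.

\subsection{Comparison with previous work}

For the eigenvalues, Ageev and Aizenbud \cite{aa} enclose $L$ and
$\widetilde L$ between two Laplacians with shifted kernels, extending a
construction of Garc\'ia Trillos, Sanz-Alonso and Yang \cite{gsy}. They control
the width of this bracket on the first eigenvectors by the Lipschitz estimate
of \cite{calder_lip}. That estimate is proved by coupling random walks, and
\cite[Appendix~A]{aa} goes through its proof to check that the constants are
uniform in the shift. The convergence theorem of \cite{calder_gt} is also
needed, to keep the eigenvalues bounded. Our proof of Theorem~\ref{thm:main}
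uses none of these ingredients.

The closest argument to ours is that of Burago, Ivanov and Kurylev
\cite[Lemma~5.6]{burago}, and the idea of bounding the energy of slightly too
long edges through common neighbours is theirs. It is a case of the comparison
of Dirichlet forms along paths \cite{diaconis}. Their lemma gives a relative
eigenvalue bound for the indicator kernel, normalized by the measure of balls.
It takes the factor $\delta/\eps$ from the hypothesis that a spherical layer of
thickness of order $\delta$ carries a fraction $O(\delta/\eps)$ of the mass of
a ball. For an empirical measure, a single sample in the layer violates this
hypothesis when $\delta/\eps\ll1/(n\eps^m)$, so the lemma does not give the
theorem of \cite{aa}. Here the factor comes from the kernel, one edge at a
time, so there are no layers to count and no normalizations to compare. Divol
\cite[Proposition~3.3]{divol} obtains relative eigenvalue bounds for continuous
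kernels on much more general spaces. He works with a degree normalization and
with measures that satisfy a coarse Poincar\'e inequality, which he proves for
empirical measures. We need no Poincar\'e inequality.

For the eigenvectors, the square root in \cite{aa} comes from a comparison of
traces, which bounds the squared distance between the projectors. We use a
Davis--Kahan argument \cite{davis_kahan} with a relative gap. Such bounds are
classical in numerical linear algebra \cite{barlow_demmel,li}, and relative
perturbation theory is applied to graph Laplacians in \cite{divol}. We prove
the version that we need in Lemma~\ref{lem:proj}.

\subsection{Application to denoising}

Our events involve only the clean samples, so the bounds also hold for the
output of a denoiser, provided that each output is within $\delta$ of its clean
sample. An accuracy $\delta=O(\eps^2)$ now preserves the clean rate $O(\eps)$
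for eigenvectors as well as eigenvalues. For eigenvectors, \cite{aa} requires
$\delta=O(\eps^3)$.

\subsection{Organization of the paper}

The hypotheses are in Section~\ref{sec:setup} and the statements in
Section~\ref{sec:results}. We prove \eqref{eq:intro} in
Section~\ref{sec:twostep}, and apply it to eigenvalues in
Section~\ref{sec:eigenvalue} and to eigenvectors in
Section~\ref{sec:eigenvector}. Appendix~\ref{app:cgt} fixes two parameters in
the theorem quoted from \cite{calder_gt}.

\section{Setup}\label{sec:setup}

Our hypotheses are those of \cite{aa}. The manifold $\M\subset\mathbb R^d$ is
smooth, compact, connected and orientable, has no boundary, and has dimension
$m\ge1$. The \emph{clean points} $x_1,\dots,x_n$ are drawn independently from a
probability measure $\mu$ on $\M$, whose density $\rho$ is positive and of
class $C^{2,\vartheta}$ for some $\vartheta\in(0,1]$. The \emph{noisy points}
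are any $y_1,\dots,y_n\in\mathbb R^d$ with $\|y_i-x_i\|\le\delta$, where
$\delta\ge0$ is deterministic. They may be chosen after the clean points are
seen.

The kernel profile $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, vanishes
on $[1,\infty)$, is $C_\eta$-Lipschitz on $[0,1]$, and satisfies $\eta(1/2)>0$
and $\int_{\mathbb R^m}\eta(\|w\|)\,dw=1$. Since $\eta(t)=\eta(\min\{t,1\})$,
it is $C_\eta$-Lipschitz on all of $[0,\infty)$. By continuity we can fix
$s\in(0,1/6)$, depending only on $\eta$, such that
\begin{equation}\label{eq:s}
  \eta_*:=\eta\bigl(\tfrac12+3s\bigr)>0 .
\end{equation}

For $\eps>0$ and $i\ne j$ put $\omega_{ij}=\eta(\|x_i-x_j\|/\eps)$ and
$\widetilde\omega_{ij}=\eta(\|y_i-y_j\|/\eps)$. Diagonal weights do not affect
a Laplacian, and we set them to zero. Write $W=(\omega_{ij})$,
$\deg(i)=\sum_j\omega_{ij}$ and
\[
  (Lu)_i=\frac1{n\eps^{m+2}}\sum_j\omega_{ij}(u_i-u_j),
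  \qquad u\in\mathbb R^n .
\]
With $\langle u,v\rangle_n=\frac1n\sum_iu_iv_i$, whose norm we denote by
$\|\cdot\|_n$, we have
\begin{equation}\label{eq:form}
  \langle Lu,v\rangle_n
  =\frac1{2n^2\eps^{m+2}}\sum_{i,j}\omega_{ij}(u_i-u_j)(v_i-v_j).
\end{equation}
We call $b(u):=\langle Lu,u\rangle_n$ the energy of $u$. The operator
$\widetilde L$ is given by the same formulas with the weights
$\widetilde\omega_{ij}$. The eigenvalues of $L$ and $\widetilde L$ are
$0=\lambda_1\le\dots\le\lambda_n$ and
$0=\widetilde\lambda_1\le\dots\le\widetilde\lambda_n$. Inside $\|\cdot\|_n$, a
function $f$ on $\M$ stands for the vector $(f(x_i))_i$.

Let $B(x,r)$ denote an open Euclidean ball. We use two standard facts about
$\M$. There are positive constants $r_0,c_1,c_2,C_\M$ such that, for
$x,x'\in\M$,
\begin{align}
  c_1r^m\le\mu(B(x,r))&\le c_2r^m &&\text{if }0<r\le r_0,\label{eq:vol}\\
  \operatorname{dist}\bigl(\tfrac12(x+x'),\M\bigr)&\le C_\M\|x-x'\|^2
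     &&\text{if }\|x-x'\|<r_0.\label{eq:mid}
\end{align}
Indeed, by compactness we can choose $r_0$ and $C_\M$ so that, for every $x$,
the set $\M\cap B(x,r_0)$ lies in a graph
$\{x+w+h(w):w\in T_x\M,\ \|w\|<r_0\}\subset\M$, where $h$ is normal to $T_x\M$,
$h(0)=0$ and $\|Dh(w)\|\le C_\M\|w\|$. This gives \eqref{eq:vol}. For
\eqref{eq:mid}, write $x'=x+w+h(w)$ and take the point $x+w/2+h(w/2)$.

We also use the Chernoff bounds for a binomial variable $N$ and $t>0$:
\begin{equation}\label{eq:chernoff}
  \mathbb P(N\ge2t)\le e^{-t/3}\ \text{ if }\mathbb EN\le t,
  \qquad
  \mathbb P(N\le t/2)\le e^{-t/8}\ \text{ if }\mathbb EN\ge t .
\end{equation}
They follow from Markov's inequality and $\mathbb Ez^N\le e^{(z-1)\mathbb EN}$,
at $z=2$ and $z=1/2$.

The rest of this section is not needed for the proof of
Theorem~\ref{thm:main}. Let $0=\lambda_1^\M<\lambda_2^\M\le\cdots$ be the
eigenvalues, with multiplicity, of
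$\Delta_\rho f=-\frac1{2\rho}\operatorname{div}(\rho^2\nabla f)$ on $L^2(\mu)$.
Put $\gamma_l^\M=\lambda_{l+1}^\M-\lambda_l^\M$ and
$\sigma_\eta=\int_{\mathbb R^m}w_1^2\,\eta(\|w\|)\,dw>0$. The bandwidth of
\cite{aa} is
\begin{equation}\label{eq:bw}
  \eps=C_\eps(\log n/n)^{1/(m+4)} .
\end{equation}
As in \cite{aa}, the statements that involve $\Delta_\rho$ rely on the
following result about the clean graph.

\begin{quoted}[Calder and Garc\'ia Trillos \cite{calder_gt}]\label{thm:cgt}
Fix $k,p\ge1$. Let $\eps$ be as in \eqref{eq:bw}, with $C_\eps$ large in terms
of $p,k,\M,\rho,\eta$. There is $C_k'$, depending only on $k,\M,\rho,\eta$,
such that for large $n$ the following hold with probability $1-O(n^{-p})$.
\begin{enumerate}
  \item $|\lambda_k-\sigma_\eta\lambda_k^\M|\le C_k'\eps$.
  \item For each $u$ with $Lu=\lambda_ku$ and $\|u\|_n=1$, some $f$ with
        $\Delta_\rho f=\lambda_k^\M f$ satisfies $\|u-f\|_n\le C_k'\eps$.
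\end{enumerate}
\end{quoted}

\section{Main Results}\label{sec:results}

In each statement the event depends only on the clean points, and on this event
the conclusion holds for all admissible noisy points simultaneously.

\subsection{Eigenvalue stability}

\begin{theorem}\label{thm:main}
There are $K,c,\eps_0>0$ depending only on $\M,\rho,\eta$, and for each
$l\ge1$ there are $K_l,q_l>0$ depending only on $l,\M,\rho,\eta$, such that the
following hold whenever $n\ge\max\{4,l\}$, $\eps\le\eps_0$ and
$\delta\le s\eps$.
\begin{enumerate}
  \item With probability at least $1-n^2e^{-cn\eps^m}$,
  \[
    |\lambda_k-\widetilde\lambda_k|\le K\lambda_k\,\frac\delta\eps
    \qquad\text{for all }k\le n .
  \]
  \item With probability at least $1-n^2e^{-cn\eps^m}-le^{-nq_l/8}$,
  \[
    |\lambda_l-\widetilde\lambda_l|\le K_l\,\frac\delta\eps .
  \]
\end{enumerate}
For fixed $l$ and $p\geq1$, both probabilities are $1-O(n^{-p})$ if
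$cn\eps^m\ge(p+2)\log n$. In particular, this is so for large $n$ at the
bandwidth \eqref{eq:bw}, with any $C_\eps>0$.
\end{theorem}

\begin{corollary}\label{cor:cont}
Fix $l,p\ge1$. Let $\eps$ be as in \eqref{eq:bw}, with $C_\eps$ large in terms
of $p,l,\M,\rho,\eta$, and let $\delta\le s\eps$. For large $n$, with
probability $1-O(n^{-p})$,
\[
  |\widetilde\lambda_l-\sigma_\eta\lambda_l^\M|
  \le K_l\,\frac\delta\eps+C_l'\,\eps .
\]
\end{corollary}

\subsection{Eigenvector stability}

Take any orthonormal eigenbases of $L$ and $\widetilde L$, ordered by
increasing eigenvalue. Let $P_l$ and $\widetilde P_l$ be the orthogonal
projections onto the spans of their first $l$ vectors, and let
$\|\cdot\|_\HS$ be the Hilbert--Schmidt (Frobenius) norm.

\begin{theorem}\label{thm:proj}
Under the hypotheses of Corollary~\ref{cor:cont}, suppose that
$\gamma_l^\M>0$. For large $n$, with probability $1-O(n^{-p})$, every choice of
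the eigenbases satisfies
\[
  \|P_l-\widetilde P_l\|_\HS\le D_l\,\frac\delta\eps,
  \qquad
  D_l:=4\sqrt{2l}\,K\,\frac{\lambda_{l+1}^\M}{\gamma_l^\M}.
\]
\end{theorem}

\begin{theorem}\label{thm:vec}
Under the hypotheses of Corollary~\ref{cor:cont}, suppose that $l\ge2$. For
large $n$, with probability $1-O(n^{-p})$, the following holds. If
$\widetilde L\widetilde u=\widetilde\lambda_l\widetilde u$ and
$\|\widetilde u\|_n=1$, then there is $f$ with $\Delta_\rho f=\lambda_l^\M f$
and $\|f\|_{L^2(\mu)}=1$ such that
\[
  \|\widetilde u-f\|_n=O\Bigl(\frac\delta\eps+\eps\Bigr),
\]
with an implied constant depending only on $l,\M,\rho,\eta$.
\end{theorem}

\begin{remark}[The constants]
In \cite[Theorem~1]{aa}, the formula for $K_l$ contains an unspecified constant
from \cite{calder_lip} that may be enlarged at will. That theorem therefore
asserts the existence of a constant depending only on $l,\M,\rho,\eta$, as
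Theorem~\ref{thm:main} does. Theorem~\ref{thm:proj} gives the bound
$D\sqrt{\delta/\eps}$ of \cite[Theorem~3]{aa}, for any prescribed $D>0$, once
$\delta/\eps\le(D/D_l)^2$. We make no claim that the rate $\delta/\eps$ is
optimal.
\end{remark}

\section{The Two-Step Comparison}\label{sec:twostep}

This section proves \eqref{eq:intro}. Lemma~\ref{lem:event} bounds the degrees
from above and the relevant entries of $W^2$ from below, and
Proposition~\ref{prop:key} turns these two bounds into a comparison of
$\widetilde L$ with $L$. From now on $n\ge4$, $\delta\le s\eps$ and
$\eps\le\eps_0$, and the constants are
\[
  \eps_0:=\min\Bigl\{\frac{r_0}2,\frac s{4C_\M}\Bigr\},\quad
  \alpha:=\frac{c_1s^m\eta_*^2}4,\quad
  \beta:=2c_2\eta(0),\quad
  c:=\frac{c_1s^m}{16},\quad
  K:=\frac{8C_\eta\beta}\alpha .
\]

\subsection{The high-probability event}

\begin{definition}\label{def:event}
A pair $i\ne j$ is \emph{near} if $\|x_i-x_j\|\le(1+2s)\eps$. Let
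$\mathcal E_n$ be the event that
\[
  \deg(i)\le\beta n\eps^m\ \text{ for every }i,
  \qquad
  (W^2)_{ij}\ge\alpha n\eps^m\ \text{ for every near pair }i,j .
\]
\end{definition}

\begin{lemma}\label{lem:event}
$\mathbb P(\mathcal E_n)\ge1-n^2e^{-cn\eps^m}$.
\end{lemma}

\begin{proof}
Condition on $x_i$. The number of other clean points in $B(x_i,\eps)$ is
binomial, with mean at most $c_2n\eps^m$ by \eqref{eq:vol}. Each of them adds
at most $\eta(0)$ to $\deg(i)$. By \eqref{eq:chernoff}, the bound on $\deg(i)$
fails with probability at most $e^{-c_2n\eps^m/3}\le e^{-cn\eps^m}$.

Now condition on $x_i$ and $x_j$, and suppose that the pair is near. Then
$\|x_i-x_j\|<2\eps$, so by \eqref{eq:mid} some $z\in\M$ is within
$4C_\M\eps^2\le s\eps$ of $\frac12(x_i+x_j)$. Every point of $B(z,s\eps)$ is
within $(\frac12+3s)\eps$ of both $x_i$ and $x_j$. By \eqref{eq:s}, each
$k\notin\{i,j\}$ with $x_k\in B(z,s\eps)$ thus adds at least $\eta_*^2$ to
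$(W^2)_{ij}=\sum_k\omega_{ik}\omega_{kj}$. The number of such $k$ is binomial,
with mean at least $(n-2)c_1(s\eps)^m\ge\frac12c_1s^mn\eps^m$. By
\eqref{eq:chernoff}, the bound on $(W^2)_{ij}$ fails with probability at most
$e^{-cn\eps^m}$.

There are $n+\binom n2\le n^2$ conditions, and a union bound finishes the
proof.
\end{proof}

\subsection{Comparing the Dirichlet energies}

\begin{proposition}\label{prop:key}
Let $\kappa:=K\delta/\eps$. On $\mathcal E_n$, for all $u,v\in\mathbb R^n$,
\begin{equation}\label{eq:key}
  |\langle(\widetilde L-L)u,v\rangle_n|\le\kappa\sqrt{b(u)\,b(v)} .
\end{equation}
In particular,
$(1-\kappa)b(u)\le\langle\widetilde Lu,u\rangle_n\le(1+\kappa)b(u)$.
\end{proposition}

\begin{proof}
The distances $\|x_i-x_j\|$ and $\|y_i-y_j\|$ differ by at most
$2\delta\le2s\eps$. If a pair $i\neq j$ is not near, both distances exceed
$\eps$, and $\omega_{ij}=\widetilde\omega_{ij}=0$. If it is near, then
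$|\widetilde\omega_{ij}-\omega_{ij}|\le2C_\eta\delta/\eps$ and
$(W^2)_{ij}\ge\alpha n\eps^m$. So for all $i,j$,
\begin{equation}\label{eq:entry}
  |\widetilde\omega_{ij}-\omega_{ij}|
  \le\frac{2C_\eta\delta}\eps\cdot\frac{(W^2)_{ij}}{\alpha n\eps^m}.
\end{equation}
Next, by the symmetry of $W$ and the bound on the degrees,
\begin{equation}\label{eq:square}
\begin{aligned}
  \sum_{i,j}(W^2)_{ij}(u_i-u_j)^2
  &\le2\sum_{i,j,k}\omega_{ik}\omega_{kj}
       \bigl[(u_i-u_k)^2+(u_k-u_j)^2\bigr]\\
  &=4\sum_{i,k}\deg(k)\,\omega_{ik}(u_i-u_k)^2
   \le4\beta n\eps^m\sum_{i,k}\omega_{ik}(u_i-u_k)^2 .
\end{aligned}
\end{equation}
Together, \eqref{eq:entry} and \eqref{eq:square} give
\[
  \frac1{2n^2\eps^{m+2}}\sum_{i,j}
  |\widetilde\omega_{ij}-\omega_{ij}|\,(u_i-u_j)^2\le\kappa\,b(u),
\]
and likewise for $v$. Now \eqref{eq:key} follows from \eqref{eq:form} and the
Cauchy--Schwarz inequality with the weights
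$|\widetilde\omega_{ij}-\omega_{ij}|$.
\end{proof}

\section{Eigenvalue Stability}\label{sec:eigenvalue}

Proposition~\ref{prop:key} controls the relative error of the eigenvalues. For
the absolute error we also need an upper bound on $\lambda_l$, which
Lemma~\ref{lem:upper} obtains by the usual method of test functions with
disjoint supports.

\subsection{An upper bound for the clean eigenvalues}

Fix $z_1,\dots,z_l\in\M$ and $r_l>0$ such that the balls $B(z_k,2r_l)$ are
disjoint, and let $q_l:=\min_k\mu(B(z_k,r_l))>0$. Let $\mathcal F_n$ be the
event that each $B(z_k,r_l)$ contains at least $nq_l/2$ clean points. By
\eqref{eq:chernoff}, $\mathbb P(\mathcal F_n)\ge1-le^{-nq_l/8}$.

\begin{lemma}\label{lem:upper}
On $\mathcal E_n\cap\mathcal F_n$, we have
$\lambda_l\le B_l:=\beta l/(q_lr_l^2)$.
\end{lemma}

\begin{proof}
The function $\varphi_k(x)=\max\{2-\|x-z_k\|/r_l,\,0\}$ is
$r_l^{-1}$-Lipschitz, is at least $1$ on $B(z_k,r_l)$, and vanishes outside
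$B(z_k,2r_l)$. Let $u_i=\sum_kt_k\varphi_k(x_i)$, where $\sum_kt_k^2=1$. Then
\[
  \|u\|_n^2=\sum_kt_k^2\|\varphi_k\|_n^2\ge q_l/2,
\]
so the $\varphi_k$ span an $l$-dimensional subspace of $\mathbb R^n$. If
$\omega_{ij}>0$, then $\|x_i-x_j\|<\eps$, and hence
$(u_i-u_j)^2\le l\eps^2/r_l^2$. Since $\sum_{i,j}\omega_{ij}\le\beta n^2\eps^m$,
formula \eqref{eq:form} gives $b(u)\le\beta l/(2r_l^2)$. Thus
$b(u)\le B_l\|u\|_n^2$ on this subspace, and the min-max principle gives the
claim.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:cont}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\mathcal E_n$, Proposition~\ref{prop:key} and the min-max principle give
\begin{equation}\label{eq:rel}
  (1-\kappa)\lambda_k\le\widetilde\lambda_k\le(1+\kappa)\lambda_k
  \qquad\text{for all }k\le n .
\end{equation}
(For $\kappa\ge1$ the lower bound is trivial.) With Lemma~\ref{lem:event}, this
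is item~1. Item~2 follows on $\mathcal E_n\cap\mathcal F_n$ from
Lemma~\ref{lem:upper}, with $K_l:=KB_l$. Finally, under \eqref{eq:bw} we have
$\eps\to0$ and $n\eps^m/\log n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Add the bounds of Theorem~\ref{thm:main}(2) and Theorem~\ref{thm:cgt}(1).
\end{proof}

\section{Eigenvector Stability}\label{sec:eigenvector}

Lemma~\ref{lem:proj} deduces a projector bound from \eqref{eq:key} by linear
algebra. Theorem~\ref{thm:cgt} supplies the gap that the lemma requires, which
gives Theorem~\ref{thm:proj}. Theorem~\ref{thm:vec} then follows by applying
Theorem~\ref{thm:proj} at the two ends of a block of equal continuum
eigenvalues.

\subsection{Comparing spectral projectors}

\begin{lemma}\label{lem:proj}
Let $l<n$ and $\lambda_l<\lambda_{l+1}$, and put
$g:=1-\lambda_l/\lambda_{l+1}\in(0,1]$. On $\mathcal E_n$, for every choice of
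the eigenbases,
\[
  \|P_l-\widetilde P_l\|_\HS\le2\sqrt{2l}\,\frac\kappa g .
\]
\end{lemma}

\begin{proof}
Let $\widetilde u^1,\dots,\widetilde u^l$ be the first $l$ vectors of the
eigenbasis of $\widetilde L$. Then
\[
  \|P_l-\widetilde P_l\|_\HS^2=2l-2\operatorname{Tr}(P_l\widetilde P_l)
  =2\sum_{k\le l}\|(I-P_l)\widetilde u^k\|_n^2 .
\]
Fix $k\le l$, and put $u=\widetilde u^k$ and $v=(I-P_l)u$. It suffices to show
that $\|v\|_n\le2\kappa/g$. Since $\|v\|_n\le1$, we may assume that
$\kappa<g/2$. By Proposition~\ref{prop:key} and \eqref{eq:rel},
\[
  (1-\kappa)\,b(u)\le\widetilde\lambda_k
  \le(1+\kappa)(1-g)\lambda_{l+1}\le(1-g/2)\lambda_{l+1},
\]
and in particular $b(u)\le\lambda_{l+1}$. As $P_l$ commutes with $L$, we have
$\langle Lu,v\rangle_n=b(v)\ge\lambda_{l+1}\|v\|_n^2$. Also
$\langle\widetilde Lu,v\rangle_n=\widetilde\lambda_k\|v\|_n^2\le(1-g/2)\,b(v)$.
Subtracting and using \eqref{eq:key},
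\[
  \tfrac g2\,b(v)\le\langle(L-\widetilde L)u,v\rangle_n
  \le\kappa\sqrt{\lambda_{l+1}\,b(v)} .
\]
Hence $\lambda_{l+1}\|v\|_n^2\le b(v)\le(2\kappa/g)^2\lambda_{l+1}$, as
required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:proj}}

\begin{proof}
By Theorem~\ref{thm:cgt}(1) at the indices $l$ and $l+1$, with probability
$1-O(n^{-p})$,
\[
  1-\frac{\lambda_l}{\lambda_{l+1}}
  =\frac{\gamma_l^\M}{\lambda_{l+1}^\M}+O(\eps)
  \ge\frac{\gamma_l^\M}{2\lambda_{l+1}^\M}
\]
for large $n$. Intersect this event with $\mathcal E_n$ and apply
Lemma~\ref{lem:proj}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vec}}

\begin{proof}
Let $V$ be the eigenspace of $\Delta_\rho$ for $\lambda_l^\M$, and let
$l_-,\dots,l_+$ be the indices $k$ with $\lambda_k^\M=\lambda_l^\M$. Then
$l_-\ge2$, and $\gamma_{l_--1}^\M$ and $\gamma_{l_+}^\M$ are positive.

We first compare the two norms on $V$. Let $h_1,\dots,h_r$ be an
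$L^2(\mu)$-orthonormal basis of $V$. These functions are continuous, hence
bounded. By Hoeffding's inequality, all the averages
$\langle h_j,h_k\rangle_n$ are within $\eps/r$ of their expectations, except
with probability at most $2r^2e^{-c'n\eps^2}=O(n^{-p})$, where $c'>0$ does not
depend on $n$. On this event
\begin{equation}\label{eq:norms}
  \bigl|\|f\|_n-1\bigr|\le\bigl|\|f\|_n^2-1\bigr|\le\eps
  \qquad\text{for all }f\in V\text{ with }\|f\|_{L^2(\mu)}=1 .
\end{equation}
We intersect it with the events of Theorem~\ref{thm:proj} at $l_--1$ and $l_+$,
and of Theorem~\ref{thm:cgt} at $l_-,\dots,l_+$. The intersection has
probability $1-O(n^{-p})$.

Take $\widetilde u$ as the $l$-th vector of the eigenbasis of $\widetilde L$,
so that $\widetilde u=(\widetilde P_{l_+}-\widetilde P_{l_--1})\widetilde u$.
Let $u^1,\dots,u^n$ be the eigenbasis of $L$, and set
\[
  v:=(P_{l_+}-P_{l_--1})\widetilde u
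    =\sum_{k=l_-}^{l_+}\langle\widetilde u,u^k\rangle_n\,u^k .
\]
Theorem~\ref{thm:proj} gives
$\|\widetilde u-v\|_n\le(D_{l_+}+D_{l_--1})\,\delta/\eps$. By
Theorem~\ref{thm:cgt}(2), each $u^k$ in this sum is within $C_k'\eps$ of some
$f_k\in V$. So
$h:=\sum_{k=l_-}^{l_+}\langle\widetilde u,u^k\rangle_nf_k\in V$ satisfies
$\|\widetilde u-h\|_n=O(\delta/\eps+\eps)$.

Write $h=tf$ with $t\ge0$, $f\in V$ and $\|f\|_{L^2(\mu)}=1$. By
\eqref{eq:norms} and $\|\widetilde u\|_n=1$,
\[
  \|h-f\|_n=\bigl|\|h\|_n-\|f\|_n\bigr|\le\|\widetilde u-h\|_n+\eps .
\]
Therefore $\|\widetilde u-f\|_n\le2\|\widetilde u-h\|_n+\eps
=O(\delta/\eps+\eps)$.
\end{proof}

\begin{remark}[The index $l=1$]
If $K\delta/\eps<1$, then \eqref{eq:rel} and Theorem~\ref{thm:cgt}(1) give
$\widetilde\lambda_2>0$ for large $n$, with probability $1-O(n^{-p})$. The unit
eigenvectors for $\widetilde\lambda_1$ are then the constants $\pm1$, which are
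also the unit eigenfunctions for $\lambda_1^\M$.
\end{remark}

\appendix

\section{Parameters in the Theorem of Calder and Garc\'ia Trillos}
\label{app:cgt}

Theorem~\ref{thm:cgt} is a special case of
\cite[Theorems~2.4(2) and~2.7(2)]{calder_gt}; the second of these is numbered
2.6 in some versions of that paper. Their statements contain two free
parameters $\theta,\widetilde\delta>0$. At a fixed index $k$, their hypotheses
hold if $\widetilde\delta>n^{-1/m}$ and each of $\eps$, $\theta$ and
$\widetilde\delta/\eps$ is at most a constant $t_k>0$ depending on
$k,\M,\rho,\eta$. The two conclusions then hold outside an event of probability
at most
\[
  Cn\exp(-c'n\eps^{m+4})+Cn\exp(-c'n\theta^2\widetilde\delta^{\,m}),
\]
where $C,c'>0$ do not depend on $n$ or on the parameters. As in
\cite[Appendix~C]{aa}, take $\theta=t_k$ and $\widetilde\delta=t_k\eps$. Under
\eqref{eq:bw}, $n\eps^m$ grows at least like a power of $n$. So the hypotheses
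hold for large $n$, and the second term is $O(n^{-p})$. The first term equals
$Cn^{1-c'C_\eps^{m+4}}$, which is $O(n^{-p})$ when $C_\eps$ is large.

\end{document}
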